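\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\pr}{\mathbf{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Equations in acylindrically hyperbolic groups]
{On systems of equations in acylindrically hyperbolic groups with finite normal subgroups}
\author{Claude}
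\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an arbitrary acylindrically hyperbolic group. We prove that every finite system of equations over $H$ is equivalent to one equation if and only if $H$ has no nontrivial abelian normal subgroups.

We also determine when there is a number $l$ such that $H$ is algebraically closed in every overgroup in which it is $l$-verbally closed. This happens exactly when, for the centralizer $L$ of each abelian normal subgroup, the centre of $L$ has a complement in $L$ that is normal in $H$. For equations with arbitrary constants we find the least such $l$ for every $H$. For splitted equations we find it whenever the maximal finite normal subgroup of $H$ is nilpotent.

Groups without nontrivial finite normal subgroups were treated by Bogopolski.
\end{abstract}

\maketitle

\section{Introduction}

Over a nonabelian free group, finitely many equations can always be merged into one, and verbally closed free subgroups are algebraically closed (see Myasnikov and Roman'kov~\cite{MR}, Klyachko and Mazhuga~\cite{KM}). Bogopolski~\cite{Bog1,Bog2} extended both facts to acylindrically hyperbolic groups that are {\it clean}, that is, have no nontrivial finite normal subgroups. In the terminology of Mazhuga~\cite{Maz}, such a group is {\it strongly verbally closed}: it is algebraically closed in each overgroup in which it is verbally closed.

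In the presence of finite normal subgroups, several obstructions are known. An example in~\cite{Bog1} shows that cleanness cannot simply be dropped. Klyachko, Miroshnichenko and Olshanskii~\cite{KMO} proved that finite strongly verbally closed groups satisfy the splitting condition called (Z) below. Denissov~\cite{Den} obtained a similar splitting inside finite normal subgroups of arbitrary strongly verbally closed groups. Denissov and Klyachko~\cite{DK} found restrictions on the centre, which exclude, for instance, $SL_2(\Z)$. See~\cite{KK} for a summary.

In this paper we consider all acylindrically hyperbolic groups and look for conditions that are both necessary and sufficient. In short, the results are as follows.

\medskip

$\bullet$ Theorem {\bf A} gives the exact range of validity of~\cite[Theorem A(1)]{Bog2}: {\it finite systems over $H$ reduce to single equations if and only if $H$ has no nontrivial abelian normal subgroups.} Corollary~{\bf B} covers infinite systems over hyperbolic groups.

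\medskip

$\bullet$ Theorem {\bf C} states that {\it algebraic closedness of $H$ in its overgroups can be tested on systems of boundedly many splitted equations if and only if $H$ satisfies} (Z). If the equations need not be splitted, it gives the optimal number of equations for every $H$.

\medskip

$\bullet$ Theorem {\bf D} gives the optimal number of splitted equations when the maximal finite normal subgroup $K$ of $H$ is nilpotent. In particular, it characterizes the strongly verbally closed groups in this class. By Corollary~{\bf E}, {\it if $K$ is cyclic or central, then $H$ is strongly verbally closed if and only if it satisfies} (Z).

\medskip

Condition (Z) alone does not imply strong verbal closedness, even for virtually free groups (Remarks~\ref{ex1} and~\ref{ex2}). For non-nilpotent $K$ we bound the optimal number of splitted equations, but in general we do not determine it. That problem includes the classification of finite strongly verbally closed groups (Remark~\ref{finite}).

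The geometric input comes from~\cite{Bog1,Bog2}. From it we build test words whose behaviour in a given finite group is prescribed. These words let us impose any finite number of congruences modulo $K$ without increasing the number of equations. The remaining arguments concern finite groups and modules.

\section{Precise statements of the results}

Let $F_n$ be the free group on $x_1,\dots,x_n$. We regard an element $f\in F_n\ast H$ as the {\it equation} $f=1$ with constants from $H$. As in~\cite{Bog2}, an equation $w=h$ with $w\in F_n$ and $h\in H$ is called {\it splitted}. The solution set of a system $S\subseteq F_n\ast H$ in $H^n$ is denoted by $V_H(S)$, and $\pr_n$ is the projection to the first $n$ coordinates. Underlined letters stand for tuples.

Unless stated otherwise, $H$ is an acylindrically hyperbolic group, $K$ is its maximal finite normal subgroup, and $A$ is the Fitting subgroup of $K$. Every abelian normal subgroup of $H$ lies in $A$ (see Section~3).

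\subsection{Reduction to one equation}

\begin{thmA}
For an acylindrically hyperbolic group $H$ the following are equivalent.
\begin{enumerate}
\item $H$ has no nontrivial abelian normal subgroups.
\item For all $n$ and every finite $S\subset F_n\ast H$ there is $f\in F_n\ast H$ with $V_H(f)=V_H(S)$.
\item There is a number $l$ such that, for all $n$ and every finite $S\subset F_n\ast H$, we have $V_H(S)=\pr_n(V_H(S_1))$ for some system $S_1$ of $l$ splitted equations.
\end{enumerate}
If {\rm (1)} fails, then every system $S_1$ with $\pr_n(V_H(S_1))=\{(1,\dots,1)\}$ has at least $n$ equations.
\end{thmA}

Over a hyperbolic group, each system in finitely many variables is equivalent to a finite subsystem (see~\cite{Sela} and~\cite{RW}). This gives the next statement.

\begin{corB}
Let $H$ be a hyperbolic group that is not virtually cyclic. Every system over $H$ in finitely many variables, finite or not, is equivalent to one equation if and only if $H$ has no nontrivial abelian normal subgroups.
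\end{corB}

\subsection{The number of equations that detects algebraic closedness}

\begin{defn}
A subgroup $H$ of $G$ is {\it algebraically closed} in $G$ if each finite system with constants from $H$ that is solvable in $G$ is solvable in $H$. It is {\it $l$-algebraically closed} if this holds for systems of $l$ equations, and {\it $l$-verbally closed} (see~\cite{RT}) if this holds for systems of $l$ splitted equations. {\it Verbally closed} means $1$-verbally closed.

Let $\ee(H)$, respectively $\vv(H)$, be the least $l\geqslant 1$ such that $H$ is algebraically closed in every overgroup in which it is $l$-algebraically closed, respectively $l$-verbally closed. If there is no such $l$, the value is $\infty$.
\end{defn}

Clearly $\ee(H)\leqslant \vv(H)$, and $H$ is strongly verbally closed if and only if $\vv(H)=1$. Theorem~C of~\cite{Bog2} states that $\vv(H)=1$ if $K=1$.

\begin{defn}
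The group $H$ satisfies {\it condition} (Z) if, for every abelian normal subgroup $B$ of $H$ (including $B=1$), the centralizer $L=C_H(B)$ is the direct product of its centre $Z(L)$ and a normal subgroup of $H$.
\end{defn}

Abelian normal subgroups are left $H$-modules under $h\cdot a=hah^{-1}$, and we often write them additively. For a finite left module $V$, the dual $V^*=\Hom(V,\mathbb{Q}/\Z)$ is a right module.

\begin{thmC}
For an acylindrically hyperbolic group $H$ we have
$$
\vv(H)<\infty\ \Longleftrightarrow\ \ee(H)<\infty\ \Longleftrightarrow\ H\text{ satisfies {\rm (Z)}}.
$$
If {\rm (Z)} holds, then $A$ is abelian, $\vv(H)$ is bounded in terms of $|K|$, and
$$
\ee(H)=\dd(H),
$$
where $\dd(H)$ is the least $d\geqslant 1$ such that $A^*$ is a direct sum of $d$-generated $H$-modules.
\end{thmC}

We write $Z^1(H,V)$ for the group of {\it cocycles}, i.e., maps $\delta:H\to V$ with $\delta(xy)=\delta(x)+x\delta(y)$. The restriction of a cocycle to a normal subgroup acting trivially on $V$ is an equivariant homomorphism.

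\begin{thmD}
Let $H$ be an acylindrically hyperbolic group with nilpotent $K$, and let $l\geqslant 1$. Then $\vv(H)\leqslant l$ if and only if $H$ satisfies {\rm (Z)} and the following condition.
\begin{enumerate}
\item[$({\rm T}_l)$] There are $h_1,\dots,h_l\in H$ such that, for every noncentral indecomposable direct summand $A'$ of the module $A$, there are generators $\chi_1,\dots,\chi_l$ of the module $(A')^*$ satisfying, for all $\delta\in Z^1(H,A')$,
\begin{equation}\label{T}
\sum_{j=1}^l\chi_j(\delta(h_j))\ \begin{cases}=0&\text{if $\delta|_{A'}$ is not bijective,}\\ \neq 0&\text{if $\delta|_{A'}=\id$.}\end{cases}
\end{equation}
\end{enumerate}
\end{thmD}

\begin{corE}
Let $H$ be an acylindrically hyperbolic group with nilpotent $K$. Suppose that the noncentral minimal normal subgroups of $H$ contained in $K$ are pairwise non-isomorphic as $H$-modules; for example, $K$ is cyclic or central. Then $H$ is strongly verbally closed if and only if it satisfies {\rm (Z)}. For central $K$ this means that $K$ is a direct factor of $H$.
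\end{corE}

\section{Definitions and quoted results}

\subsection{Acylindrically hyperbolic groups}
An isometric action is {\it acylindrical} if for each $\varepsilon>0$ there are $R,N$ such that, for any two points at distance at least $R$, at most $N$ group elements move both points by at most $\varepsilon$. A group is {\it acylindrically hyperbolic with respect to} a generating set $Y$ if the corresponding Cayley graph is hyperbolic, has more than two boundary points, and the action on it is acylindrical. It is {\it acylindrically hyperbolic} if such a $Y$ exists~\cite{Osin}.

Such a group $H$ has a maximal finite normal subgroup $K$~\cite[Theorem 2.24]{DOG}, and $\bar H=H/K$ is a clean acylindrically hyperbolic group~\cite[Lemma 5.10]{Hull}. A bar will denote reduction modulo $K$. Infinite normal subgroups of $H$ are acylindrically hyperbolic~\cite[Corollary 1.5]{Osin}, so abelian normal subgroups are finite.

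\subsection{Special elements and test words}
For an element $g$ of infinite order in a group $\Gamma$, put
$$
E(g)=\{y\in\Gamma\mid y^{-1}g^jy=g^{\pm j}\text{ for some }j\geqslant 1\}.
$$
Suppose that $\Gamma$ is acylindrically hyperbolic with respect to $Y$. Then $g$ is {\it special with respect to $Y$} if it acts loxodromically on the Cayley graph and $E(g)=\langle g\rangle$. Elements that are special with respect to the same $Y$ are {\it jointly special}. Two elements are {\it commensurable} if they have conjugate nonzero powers. A word $T\in F_k$ is a {\it test word} for $\ul h\in\Gamma^k$ if each solution of $T(\ul x)=T(\ul h)$ in $\Gamma$ is conjugate to $\ul h$ by a power of $T(\ul h)$.

We need the following results of Bogopolski. Statement (a) combines Lemmas~4.2 and~4.4 of~\cite{Bog2}; statements (b) and (c) are Lemma~4.3 and Corollary~5.3 there. Statement (d) is contained in~\cite[Proposition 2.8]{Bog1}; its second alternative covers cases 1)--3) of that proposition.

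\begin{thm}\label{quoted}
Let $\Gamma$ be a clean acylindrically hyperbolic group.
\begin{enumerate}
\item[(a)] There are a generating set $Y$ and an element $g$, special with respect to $Y$, with the following property. For any $a_1,\dots,a_s\in\Gamma\setminus\langle g\rangle$ (repetitions allowed) and any infinite $I\subseteq\Z$, there are $n_i\in I$ such that the elements $a_ig^{n_i}$ are pairwise non-commensurable and loxodromic with respect to $Y\sqcup\langle g\rangle$.
\item[(b)] If $a$ is special and $b$ is loxodromic with respect to the same generating set, and $a,b$ are non-commensurable, then $a^nb^{n'}$ is special with respect to some generating set for all sufficiently large $n,n'$.
\item[(c)] Any $k\geqslant 3$ jointly special, pairwise non-commensurable elements $b_1,\dots,b_k$ have a test word $\mathcal U$ such that $b_1,\dots,b_k,\mathcal U(\ul b)$ are jointly special and pairwise non-commensurable.
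\item[(d)] For jointly special non-commensurable $a,b$ there is $N$ with the following property. If $n,n'>N$, $|n-n'|>N$ and $c^nd^{n'}=a^nb^{n'}$, then either $c$ is conjugate to $a$, or some $f\in\{c,d\}$ has infinite order and $a^nb^{n'}\in E(f)$.
\end{enumerate}
\end{thm}

In (a), an element that is loxodromic with respect to $Y\sqcup\langle g\rangle$ is loxodromic with respect to $Y$ and is not commensurable with $g$.

We fix $\gamma_1,\gamma_2\in H$ whose images in $\bar H$ are special and non-commensurable; they exist by~\cite[Proposition 4.5]{Bog2}. Then
\begin{equation}\label{gamma}
C_{\bar H}(\bar\gamma_i^{\,j})=\langle\bar\gamma_i\rangle\quad(j\neq 0),\qquad \langle\bar\gamma_1\rangle\cap\langle\bar\gamma_2\rangle=1.
\end{equation}

\section{Test words with a prescribed residue}

A test word made of high powers may be a law in a given finite group, and then it gives no information there. The next proposition removes this defect.

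\begin{prop}\label{test}
Let $\Gamma$ be a clean acylindrically hyperbolic group, let $h_1,\dots,h_r\in\Gamma$ and $m\geqslant 1$. There are $h_{r+1},h_{r+2}\in\Gamma$ and a test word $T$ for $\ul h=(h_1,\dots,h_{r+2})$ such that $T(\ul h)$ is special and $T=x_1$ is a law in groups of exponent dividing $m$.
\end{prop}

\begin{proof}
We may assume that $m\geqslant 2$. Take $g$ and $Y$ from Theorem~\ref{quoted}(a). Let $h_{r+1}$ be loxodromic with respect to $Y\sqcup\langle g\rangle$, let $h_{r+2}=g$, and write $t=x_{r+2}$. For $i\leqslant r+1$ choose $k_i\in\{0,m\}$ with $h_ih_{r+1}^{k_i}\notin\langle g\rangle$, taking $k_{r+1}=0$. By (a), there are $s_i\in m\Z$ such that the words
$$
C_i=x_ix_{r+1}^{k_i}t^{s_i}\qquad(i\leqslant r+1)
$$
have values $C_i(\ul h)$ that are loxodromic with respect to $Y\sqcup\langle g\rangle$. Fix a large $n\equiv 1\pmod m$. By (a) and (b), there are large multiples $p_0,p_i,q_i$ of $m$ such that the values at $\ul h$ of the words
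$$
C_i^nt^{p_i},\quad C_i^{n+1}t^{q_i}\quad(i\leqslant r+1),\qquad C_1^nt^{p_0}
$$
are pairwise non-commensurable and special with respect to $Y$. Denote these words by $B_1,\dots,B_k$, with $B_1=C_1^nt^{p_1}$, and their values by $b_1,\dots,b_k$.

The system $B_j(\ul x)=b_j$ $(j\leqslant k)$ has only the solution $\ul h$. Indeed, it implies $t^{p_1-p_0}=g^{p_1-p_0}$, where $p_1\neq p_0$. Since $E(g)=\langle g\rangle$, we get $t=g$. Then $C_i^n$ and $C_i^{n+1}$ are determined, hence so are $C_i$, $x_{r+1}$ and all $x_i$.

Let $\mathcal U$ be the test word for $\ul b$ given by (c). Put $U=\mathcal U(B_1,\dots,B_k)$ and $a=U(\ul h)$. By the previous paragraph, if $U(\ul x)$ is conjugate to $a$, then $\ul x$ is conjugate to $\ul h$. Take $N$ from (d) for the pair $a,b_1$. Choose $p\equiv 1\pmod m$ with $p>\max\{N,1\}$, so large that $u=a^{mp}b_1^p$ is special. Set
$$
T=U^{mp}B_1^{\,p}.
$$
Then $T(\ul h)=u$, and $T=x_1$ holds in groups of exponent dividing $m$.

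Suppose that $T(\ul x)=u$, and put $c=U(\ul x)$, $d=B_1(\ul x)$. Assume that some $f\in\{c,d\}$ has infinite order and $u\in E(f)$. Then a nontrivial power of $f$ commutes with $u^2$, so it lies in $E(u)=\langle u\rangle$. It follows that $f\in\langle u\rangle$. Thus one, and hence both, of the factors in $c^{mp}d^p=u$ lie in $\langle u\rangle$. All roots of nontrivial elements of $\langle u\rangle$ lie in $\langle u\rangle$, so both factors lie in $\langle u^p\rangle$. This is impossible, as $p>1$.

By (d), therefore, $c$ is conjugate to $a$, and $\ul x$ is conjugate to $\ul h$. The conjugating element commutes with $u$, so it is a power of $u$.
\end{proof}

\begin{cor}\label{absorb}
Suppose that $H$ has a normal subgroup $D$ of finite index with $D\cap K=1$. For any $h_1,\dots,h_r\in H$ there are $h_{r+1},h_{r+2}\in H$ and $T\in F_{r+2}$ with the following properties, where $u=T(\ul h)$. The element $\bar u$ is special, and every solution of $T(\ul x)=u$ in $H$, after conjugation by some $u^{\alpha}$, satisfies
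$$
x_1=h_1\qquad\text{and}\qquad x_i\in h_iK\ \text{ for all } i.
$$
If the original solution has $x_i=h_i=\gamma_1$ and $x_j=h_j=\gamma_2$ for some $i,j$, then $\alpha=0$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{test} to $\bar H$ with $m=|H:D|$. After conjugation by a power of $u$ we have a solution with $x_i\in h_iK$ for all $i$. Modulo $D$ it satisfies $x_1\equiv T(\ul x)=T(\ul h)\equiv h_1$. Hence $x_1=h_1$. The last statement follows from~\eqref{gamma}.
\end{proof}

\section{Proof of Theorem A}

The first lemma is the classical interpolation by commutators, compare~\cite{MaR}. In it, $H$ may be any group.

\begin{lem}\label{interp}
Let $M$ be a finite nonabelian minimal normal subgroup of $H$, and let $M\leqslant H_0\leqslant H$ with $H_0C_H(M)=H$. Let $P=F_n\ast H_0$, and let $\Theta$ be the finite set of homomorphisms $P\to H/C_H(M)$ extending the natural map on $H_0$. Suppose that $R\trianglelefteq P$, $\theta\in\Theta$ and $\theta(R)\neq 1$. Then there is $w\in R$ such that all values of $w$ on $H^n$ lie in $M$, $\theta(w)\neq 1$, and $\theta'(w)=1$ for all other $\theta'\in\Theta$.
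\end{lem}

\begin{proof}
The group $M$ embeds in $H/C_H(M)$ as its unique minimal normal subgroup. If $\theta'(x)\neq\theta(x)$, choose $h\in H_0$ with $\theta'(xh)=1$; then $\theta(xh)\neq 1$. So the $\theta$-image of each of the following normal subgroups contains $M$: the subgroup $R$, the normal closure of $M$, and $\ker\theta'$ for $\theta'\neq\theta$. Since $[M,M]=M$, the same is true of their iterated commutator subgroup, which lies in their intersection.
\end{proof}

\begin{lem}\label{finiteword}
If $A=1$, then for each $k$ there is $g\in F_k\ast K$ whose only solution in $K^k$ is $(1,\dots,1)$.
\end{lem}

\begin{proof}
The minimal normal subgroups $M$ of $K$ are nonabelian. They generate their direct product, and $\bigcap_M C_K(M)=1$. For each $M$, apply Lemma~\ref{interp} to the group $K$, with $R=P=F_k\ast K$, and multiply the resulting elements $w$ over all $\theta$ with $\theta(F_k)\neq 1$. The product $g_M$ takes values in $M$ and vanishes exactly on $C_K(M)^k$. Put $g=\prod_M g_M$.
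\end{proof}

\begin{proof}[Proof of Theorem A]
If (1) holds, then $A=1$ and $Z(K)=1$, so Corollary~\ref{absorb} applies with $D=C_H(K)$.

$(1)\Rightarrow(2)$. Let $S=\{s_1,\dots,s_k\}$. Take $g$ from Lemma~\ref{finiteword}, and apply Corollary~\ref{absorb} with $h_1=\dots=h_{k+1}=1$. Let $f$ be the equation
$$
T\bigl(g(s_1,\dots,s_k),s_1,\dots,s_k,h_{k+2},h_{k+3}\bigr)=u.
$$
Each solution of $S$ solves $f$. At a solution of $f$, all $s_i$ take values in $K$ and $g(s_1,\dots,s_k)$ takes the value $1$. Hence all $s_i$ vanish there.

$(1)\Rightarrow(3)$. Let $X_0=K\cup\{\gamma_1,\gamma_2\}$, and let $X$ consist of $X_0$ and the constants of $S$. Introduce variables $\ul y=(y_h)_{h\in X}$. Let $S'$ consist of the words obtained from $S$ by writing $y_h$ for each constant $h$, together with the words
$$
y_hy_ky_h^{-1}y_{hkh^{-1}}^{-1}\qquad(h\in X,\ k\in K).
$$
Let $g'$ be obtained from $g(S')$ by writing $y_k$ for each constant $k\in K$. Corollary~\ref{absorb}, applied to $(1,1,\dots,1,(h)_{h\in X})$, gives a system of $|K|+3$ splitted equations
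$$
T(g',S',\ul y,z_1,z_2)=u,\qquad y_h=h\quad(h\in X_0).
$$
Each solution of $S$ extends to a solution of this system. Conversely, at a solution of this system we have $g'=1$, $S'\subseteq K$ and $y_h\in hK$. So all words of $S'$ vanish. Then $h^{-1}y_h\in K\cap C_H(K)=1$, and $\ul x$ solves $S$.

Finally, let $B\neq 1$ be an abelian normal subgroup; it is finite. Suppose that $S_1\subset F_k\ast H$ has $l$ equations and $\pr_n(V_H(S_1))=\{(1,\dots,1)\}$. Fix $\ul h\in V_H(S_1)$. The map
$$
B^k\to B^l,\qquad \ul b\mapsto\bigl(s(b_1h_1,\dots,b_kh_k)\bigr)_{s\in S_1},
$$
is a homomorphism whose kernel lies in $\{1\}^n\times B^{k-n}$. Hence $l\geqslant n$. This proves the last statement, and shows that each of (2) and (3) implies~(1).
\end{proof}

\section{Condition (Z) and finite modules}

We freely use the Krull--Schmidt theorem for finite modules. We also use Fitting's lemma: the non-bijective endomorphisms of a finite indecomposable module are nilpotent and form an ideal.

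\begin{lem}\label{structure}
Suppose that $H$ satisfies {\rm (Z)}.
\begin{enumerate}
\item[(a)] $A$ is abelian, and $D\cap K=1$ for some normal subgroup $D$ of finite index in $H$.
\item[(b)] Let $A'$ be an indecomposable direct summand of $A$, and let $L=C_H(A')$. Then there is an $H$-equivariant retraction $p:L\to A'$, and $C_H(M)=L$ for every simple submodule $M$ of $A'$.
\item[(c)] Let $A=A_1\oplus\dots\oplus A_s$ with indecomposable $A_i$, and let $L_i=C_H(A_i)$. The retractions $p_i:L_i\to A_i$ can be chosen so that $(p_1,\dots,p_s):A\to\bigoplus A_i$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $L=C_H(Z(A))=Z(L)\times D_0$ with $D_0\trianglelefteq H$. The normal subgroup $A\cap D_0$ of the nilpotent group $A$ meets $Z(A)$ trivially, so it is trivial. Thus $A$ embeds in $Z(L)$ and is abelian. Put $D=D_0\cap C_H(K)$. Then $D\cap K\leqslant D_0\cap Z(K)\leqslant D_0\cap A=1$.

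(b) We have $A'\leqslant Z(L)\leqslant A$. Let $p$ be the composition of the retraction $L\to Z(L)$ given by (Z) with a projection $A\to A'$.

Put $L'=C_H(M)$. Then $Z(L')=C_A(L')$, so (Z) gives a module retraction $A\to C_A(L')$. A projection $A\to A'$ retracts $C_A(L')$ onto $C_{A'}(L')$. Therefore $C_{A'}(L')$ is a direct summand of $A'$. It contains $M$, so it equals $A'$, and $L'=L$.

(c) Construct $p_i$ as in (b), using the projections of the given decomposition. Let $j\neq i$ and $p_i(A_j)\neq 0$. Then $L_j$ centralizes a simple submodule of $A_i$, so $L_j\leqslant L_i$. Equality would give $A_j\leqslant Z(L_i)$ and $p_i(A_j)=0$. Hence the matrix $(p_i|_{A_j})$ is unitriangular for a suitable ordering of the indices.
\end{proof}

\begin{rmk}\label{perturb}
Let $A',L,p$ be as in (b). A homomorphism $\varphi:P\to H$ makes $A'$ a $P$-module. For $\delta\in Z^1(P,A')$, the pointwise product $\delta\varphi$ is again a homomorphism. Conversely, let $\psi:P\to H$ be a homomorphism congruent to $\varphi$ modulo $L$. Then $\delta(w)=p(\psi(w)\varphi(w)^{-1})$ is a cocycle, and $\psi\equiv\delta\varphi$ modulo $\ker p$.
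\end{rmk}

Now let $P$ be any group, $R\trianglelefteq P$, and let $V$ be a finite $P$-module with fixed generators $\chi_1,\dots,\chi_l$ of $V^*$. The group $\Hom_P(R,V)$ of equivariant homomorphisms is closed in the compact group $V^R$. For $f\in\Hom_P(R,V)$ and $\ul r\in R^l$ put
$$
\langle f,\ul r\rangle=\sum_{j=1}^l\chi_j(f(r_j)).
$$
Tuples are multiplied componentwise, so this pairing is additive in both arguments.

\begin{lem}\label{duality}
Let $W$ be a closed subgroup of $\Hom_P(R,V)$. Every continuous character of $W$ has the form $\langle\,\cdot\,,\ul r\rangle$. If $f\in\Hom_P(R,V)\setminus W$, then some $\langle\,\cdot\,,\ul r\rangle$ is a nonzero constant on $f+W$.
\end{lem}

\begin{proof}
By Pontryagin duality, continuous characters of $W$ extend to $V^R$, and some continuous character of $V^R$ vanishes on $W$ but not at $f$. A continuous character of $V^R$ is a finite sum of maps $g\mapsto\chi(g(r))$ with $\chi\in V^*$, $r\in R$. Write each $\chi$ as an integral combination of elements $\chi_jy$, $y\in P$. For equivariant $g$ we have $(\chi_jy)(g(r))=\chi_j(g(yry^{-1}))$. It remains to collect the terms with the same $j$.
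\end{proof}

The next lemma allows us to treat any number of modules with one $l$-tuple.

\begin{lem}\label{indep}
Let $V_1,\dots,V_t$ be finite $P$-modules such that no simple module embeds in two of them. Fix generators $\chi_{i1},\dots,\chi_{il}$ of each $V_i^*$. There are maps $\varepsilon_1,\dots,\varepsilon_t:P^l\to P^l$ such that, for every $R\trianglelefteq P$, $\ul r\in R^l$ and $f\in\Hom_P(R,V_{i'})$,
$$
\varepsilon_i(\ul r)\in R^l\qquad\text{and}\qquad
\langle f,\varepsilon_i(\ul r)\rangle=\begin{cases}\langle f,\ul r\rangle&\text{if } i=i',\\ 0&\text{if } i\neq i'.\end{cases}
$$
\end{lem}

\begin{proof}
The $l$ elements $(\chi_{1j},\dots,\chi_{tj})$ generate a submodule of $\bigoplus V_i^*$ that projects onto each summand. No two summands have a common simple quotient. By Goursat's lemma and induction, the submodule is the whole sum. So, for fixed $i$, there are $e_{jk}\in\Z P$ such that $\sum_j\chi_{i'j}e_{jk}$ equals $\chi_{ik}$ for $i'=i$ and $0$ otherwise. For $e=\sum n_yy\in\Z P$, put $e\cdot r=\prod yr^{n_y}y^{-1}$, in some fixed order. Define the $j$-th entry of $\varepsilon_i(\ul r)$ to be $\prod_k e_{jk}\cdot r_k$. Then $\langle f,\varepsilon_i(\ul r)\rangle=\sum_{j,k}(\chi_{i'j}e_{jk})(f(r_k))$, as required.
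\end{proof}

\section{Proof of Theorem C}

\subsection{Upper bounds}
In this subsection $H$ satisfies (Z) and $d=\dd(H)$. We fix $D$, $A_i$, $L_i$, $p_i$ as in Lemma~\ref{structure}, and $d$ generators of each $A_i^*$.

\begin{prop}\label{null}
Let $K\leqslant H_0\leqslant H$ with $H_0C_H(K)=H$, and let $R\trianglelefteq P=F_n\ast H_0$. Identify points of $H^n$ with the evaluation homomorphisms $P\to H$. Let $\Phi\subseteq H^n$ be a union of cosets of $A^n$ such that $1\neq\varphi(R)\leqslant K$ for all $\varphi\in\Phi$. Then there are $d$ elements of $R$ with no common solution in $\Phi$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the finite set of subgroups $\varphi^{-1}(L_i)$, where $\varphi\in\Phi$, $i\leqslant s$. A subgroup $N=\varphi^{-1}(L_i)$ determines $L_i=(N\cap H_0)C_H(K)$, which we denote by $L_N$. Since $P=NH_0$, it also determines $\varphi$ modulo $L_N$. Put
$$
\Phi_N=\{\varphi\in\Phi\mid\varphi^{-1}(L_N)=N\}.
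$$
Let $\mathcal N_1$ consist of those $N\in\mathcal N$ for which $R\leqslant N$ and there is an index $i$ with $L_i=L_N$ such that $p_i\varphi(R)\neq 0$ for all $\varphi\in\Phi_N$. Fix such an index for each $N\in\mathcal N_1$. Let $\mathcal N_2$ consist of those $N\in\mathcal N$ that do not contain $R$; for these, fix any $i$ with $L_i=L_N$. In both cases write $A_N=A_i$ and $p_N=p_i$.

All $\varphi\in\Phi_N$ define the same $P$-module structure on $A_N$, and $p_N\varphi\in\Hom_P(N,A_N)$. By Lemma~\ref{structure}(b), the kernel of the action on each simple submodule of $A_N$ is $N$. So Lemma~\ref{indep} applies to the modules $A_N$ and gives maps $\varepsilon_N$ for $N\in\mathcal N_1\cup\mathcal N_2$.

\medskip

{\bf Claim 1.} {\it Each $\varphi\in\Phi$ lies in $\Phi_N$ for some $N\in\mathcal N_1\cup\mathcal N_2$, or $\varphi(R)$ fails to centralize some nonabelian minimal normal subgroup $M\leqslant K$ of $H$.}

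Suppose not. Then for each $i$ we have $\varphi(R)\leqslant L_i$, and there is $\psi_i\in\Phi$, congruent to $\varphi$ modulo $L_i$, with $p_i\psi_i(R)=0$. By Lemma~\ref{structure}(c), the coset $A^n\varphi$ contains a point $\psi$ congruent to $\psi_i$ modulo $\ker p_i$ for every $i$. The subgroup $\psi(R)\leqslant K$ is normalized by $H_0$ and by $C_H(K)$, so it is normal in $H$. It lies in $J=\bigcap\ker p_i$, and $J\cap A=1$. It centralizes every nonabelian $M$, because $\varphi(R)$ and $A$ do. Hence it contains no minimal normal subgroup of $H$. So $\psi(R)=1$, contrary to $\psi\in\Phi$.

\medskip

{\bf Claim 2.} {\it For $N\in\mathcal N_1\cup\mathcal N_2$ there is $\ul r_N\in(R\cap N)^d$ with $\langle p_N\varphi,\ul r_N\rangle\neq 0$ for all $\varphi\in\Phi_N$. If $N\in\mathcal N_2$, its entries can be chosen to lie in every member of $\mathcal N$.}

Let $N\in\mathcal N_1$. By Remark~\ref{perturb}, the maps $p_N\varphi|_R$, $\varphi\in\Phi_N$, form a coset of the finite group $\{\delta|_R\mid\delta\in Z^1(P,A_N),\ \delta(H_0)=0\}$. This coset does not contain $0$, and Lemma~\ref{duality} applies.

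Let $N\in\mathcal N_2$. Choose $r\in R\setminus N$ and a constant $a\in A_N$ that is not fixed by $r$. Let $R_0$ be the normal closure of $[r,a]$ in $P$. It lies in $R$ and in every member of $\mathcal N$, since all its values lie in $A$. The maps $p_N\varphi$, $\varphi\in\Phi_N$, have the same nonzero restriction to $R_0$. Apply Lemma~\ref{duality} to $R_0$ with $W=0$. The claim is proved.

\medskip

Call $\ul r\in R^d$ {\it good} if $\langle p_N\varphi,\ul r\rangle\neq 0$ for all $N\in\mathcal N_1$ and $\varphi\in\Phi_N$. The tuple $\prod_{N\in\mathcal N_1}\varepsilon_N(\ul r_N)$ is good. Choose a good tuple $\ul r$ for which the set $I=\{N\in\mathcal N_2\mid\ul r\in N^d\}$ is maximal, and put
$$
\ul r'=\prod_{N\in\mathcal N_1}\varepsilon_N(\ul r)\cdot\prod_{N\in I}\varepsilon_N(\ul r_N).
$$
All factors lie in $N^d$ for every $N\in\mathcal N_1\cup I$. By Lemma~\ref{indep}, the tuple $\ul r'$ is good, and $\langle p_N\varphi,\ul r'\rangle\neq 0$ for $N\in I$, $\varphi\in\Phi_N$. By the maximality of $I$, we have $\ul r'\notin N^d$ for $N\in\mathcal N_2\setminus I$. Thus, if $\varphi\in\Phi_N$ and $N\in\mathcal N_1\cup\mathcal N_2$, some $\varphi(r_j')$ lies outside $J$.

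It remains to treat the second alternative of Claim~1. Consider all pairs $(M,\theta)$ as in Lemma~\ref{interp} with $\theta(R)\neq 1$ and $\theta(r_1')=1$. Multiply $r_1'$ by the corresponding elements $w$. Each $M$ is perfect and centralizes $A$, so it lies in $J$. It also centralizes the other minimal normal subgroups. Hence the conclusion of the previous paragraph is preserved, and now $\theta(r_1')\neq 1$ whenever $\theta(R)\neq 1$. By Claim~1, the resulting tuple has no solution in $\Phi$.
\end{proof}

\begin{prop}\label{upper}
We have $\ee(H)\leqslant d$, and $\vv(H)$ is bounded in terms of $|K|$.
\end{prop}

\begin{proof}
Let $S\subset F_n\ast H$ be a finite system that is solvable in an overgroup $G$ but not in $H$. We must find small systems with the same property.

Apply Proposition~\ref{null} with $H_0=H$, with $R$ the normal closure of $S$, and with $\Phi=\{\varphi\mid\varphi(S)\subseteq K\}$. We obtain $r_1,\dots,r_d\in R$. Corollary~\ref{absorb}, applied to $(1,\dots,1)$, gives a word $T$, two further constants $h',h''$, and the system
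$$
T(r_1,S,h',h'')=u,\qquad r_2=1,\ \dots,\ r_d=1.
$$
It is satisfied by every solution of $S$ in $G$. A solution in $H$ would belong to $\Phi$ and would kill all $r_j$. So $\ee(H)\leqslant d$.

For splitted equations we have to bound the number of constants. Introduce variables $y_h$, $h\in H$, and let $S'$ be obtained from $S$ by writing $y_h$ for each constant $h$. Let $\Sigma$ consist of $S'$ and the equations
$$
y_gy_h=y_{gh}\quad(g,h\in H),\qquad y_k=k\quad(k\in K).
$$
Call an assignment in $H$ {\it admissible} if $y_h\in hK$ for all variables $y_h$ involved. The system $\Sigma$ has no admissible solution. Otherwise $h\mapsto y_h$ would be an endomorphism inducing the identity on $K$ and on $H/K$, hence an automorphism, and its inverse would carry $\ul x$ to a solution of $S$.

We claim that some finite $\Sigma_0$ with $S'\subseteq\Sigma_0\subset\Sigma$ has no admissible solution. If not, compactness gives a solution of $\Sigma$ in the finite group $H/D$ which is the image of an admissible assignment whose part $\ul x$ solves $S$ modulo $K$. This assignment solves $\Sigma$ both modulo $D$ and modulo $K$. So it solves $\Sigma$, a contradiction.

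Choose $H_0=\langle c_1,\dots,c_k\rangle$ containing $K,\gamma_1,\gamma_2$, with $H_0C_H(K)=H$ and with $k$ bounded in terms of $|K|$. Apply Proposition~\ref{null} to the normal closure of $\Sigma_0$ and to the set $\Phi$ of admissible assignments $(\ul x,\ul y)$ that solve $\Sigma_0$ modulo $K$. Here $\ul y$ lists the variables $y_h$ occurring in $\Sigma_0$. With the resulting $r_j$, consider the system
$$
T(r_1,\Sigma_0,\ul y,\gamma_1,\gamma_2,z_1,z_2)=u,\qquad r_2=1,\ \dots,\ r_d=1,
$$
where $T$ and $u$ correspond to the tuple $(1,1,\dots,1,(h),\gamma_1,\gamma_2)$. As before, it is solvable in $G$ but not in $H$. All constants on the left lie in $H_0$. Write them as words in new variables $t_1,\dots,t_k$, and add the equations $t_j=c_j$. We get $d+k$ splitted equations, so $\vv(H)\leqslant d+k\leqslant |K|+k$.
\end{proof}

\subsection{Lower bounds}
If $H$ is algebraically closed in $G$, then there is a homomorphism $\rho$ from $G$ to an ultrapower $H^\omega$ that is the identity on $H$. Indeed, each finite part of the multiplication table of $G$ is a system solvable in $H$, and one takes an ultraproduct of such solutions. Note that $H^\omega/K=\bar H^\omega$.

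\begin{lem}\label{ultra}
\begin{enumerate}
\item[(a)] A finite subgroup of $H^\omega$ normalized by $H$ lies in $K$.
\item[(b)] Let $L$ have finite index in $H$. Let $\rho_1,\dots,\rho_t:L\to H^\omega$ be homomorphisms with pairwise commuting images such that $\rho_1(x)\cdots\rho_t(x)=x$ for $x\in L$. Then all but one of them map $L$ into $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a,b$ be nonzero powers of $\gamma_1,\gamma_2$. By~\eqref{gamma}, we have $C(\bar a)\cap C(\bar b)=1$, and $C(y)=C(\bar a)$ whenever $1\neq y\in C(\bar a)$. These first-order properties pass from $\bar H$ to $\bar H^\omega$. For (a), choose $a,b$ centralizing the finite subgroup.

For (b), choose $a,b\in L$. Each $\rho_i(x)$ commutes with $x$. Take $j$ with $\bar\rho_j(a)\neq 1$. For $i\neq j$ we get $\bar\rho_i(L)\leqslant C(\bar\rho_j(a))=C(\bar a)$, and so $\bar\rho_i(b)=1$. Hence $\bar\rho_j(b)=\bar b$, and $\bar\rho_i(L)\leqslant C(\bar a)\cap C(\bar b)=1$.
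\end{proof}

The next proof adapts the fibre product construction of~\cite{KMO}, which is also used in~\cite{Den}. In place of Chevalley's theorem we use a Ramsey argument, of a kind known from the study of polynomials modulo composite numbers (compare~\cite{BBR}).

\begin{prop}\label{necZ}
If $\ee(H)<\infty$, then $H$ satisfies {\rm (Z)}.
\end{prop}

\begin{proof}
Let $l=\ee(H)$. Let $B$ be an abelian normal subgroup, $L=C_H(B)$ and $Z=Z(L)$. Then $L$ has finite index and $Z$ is finite. Let $k-1$ be the number of subgroups of $K$, and let $\Omega$ be the set of nonempty subsets of $\{1,\dots,n\}$. Let $\widetilde G$ be the group of functions $\Omega\to H$ that are constant modulo $L$. We identify $H$ with the constant functions. The functions
$$
X\mapsto\prod_{I\subseteq X,\ 1\leqslant|I|\leqslant k}z_I\qquad(z_I\in Z)
$$
form a subgroup $R$. It is normal, since $\widetilde G$ acts diagonally on $Z^\Omega$.

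If $n$ is large, any $l$ elements of $R$ take the value $1$ at a common point. Indeed, by Ramsey's theorem there is a set $X$ of size $s=|Z|\cdot k!$ such that, for each of these elements, the coefficients $z_I$ with $I\subseteq X$ depend only on $|I|$. And $|Z|$ divides $\binom sj=\frac sj\binom{s-1}{j-1}$ for $1\leqslant j\leqslant k$.

Consequently $H$ embeds in $G=\widetilde G/R$ and is $l$-algebraically closed there: lift a solution to $\widetilde G$ and evaluate it at such a common point. So there is a homomorphism $\rho:\widetilde G\to H^\omega$ that kills $R$ and is the identity on $H$.

Let $\rho_X:L\to H^\omega$ be the restriction of $\rho$ to the factor of $L^\Omega$ with index $X$. These maps are $H$-equivariant and satisfy the assumptions of Lemma~\ref{ultra}(b). Commuting nonabelian subgroups are distinct. Hence $\rho_X(L)$ is an abelian subgroup of $K$ for all but at most $k$ exceptional sets $X$. Such an abelian subgroup commutes with every $\rho_{X'}(L)$, and therefore with $L$. Since $B\leqslant L$, it lies in $C_H(L)=Z$.

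Choose a set $I_0$ of size at most $k$ that meets every exceptional set. For $z\in Z$, consider the function equal to $z$ on the sets meeting $I_0$ and to $1$ elsewhere. It belongs to $R$ by inclusion--exclusion. Therefore
$$
x\mapsto\prod_{X\cap I_0=\emptyset}\rho_X(x)
$$
is an $H$-equivariant retraction $L\to Z$. Its kernel is the required complement.
\end{proof}

From now on assume (Z), so that $A$ is abelian. Let $f:A\to B$ be a homomorphism to a finite $H/A$-module. Put
$$
H_f=(B\rtimes H)/\{(-f(a),a)\mid a\in A\}.
$$
Then $B\trianglelefteq H_f$ and $H_f/B=H/A$. The natural map $H\to H_f$ extends $f$, and it is injective if $f$ is. The duality below is in the spirit of relative purity of modules~\cite{War}.

\begin{lem}\label{push}
Suppose that a system $w_j=h_j$ $(j\leqslant l)$, with $w_j\in F_n\ast H$ and $h_j\in H$, is solvable in $H_f$ but not in $H$. Then there are a quotient map of modules $q:A\to C$, generators $\chi_1,\dots,\chi_l$ of $C^*$, and a character $\Lambda$ of $\Hom_H(A,C)$ such that:
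\begin{enumerate}
\item[(a)] $\Lambda(q)\neq 0$, and $\Lambda$ vanishes on all maps that factor through $f$;
\item[(b)] if all $w_j$ lie in $F_n$, then $\sum_j\chi_j(\delta(h_j))=\Lambda(\delta|_A)$ for all $\delta\in Z^1(H,C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write a solution in $H_f$ as $x_i=b_ig_i$ with $b_i\in B$, $g_i\in H$. Then $a_j=h_jw_j(\ul g)^{-1}$ lies in $A$, and $f(a_j)=\sum_i\partial_{ij}b_i$, where $\partial_{ij}\in\Z H$ is the Fox derivative $\partial w_j/\partial x_i$ evaluated at $\ul g$. The linear system $a_j=\sum_i\partial_{ij}v_i$ has no solution in $A$, since otherwise $(v_ig_i)$ would solve the given system in $H$. So there are $\chi_j\in A^*$ with
$$
\sum_j\chi_j\partial_{ij}=0\ \text{ for all } i,\qquad\sum_j\chi_j(a_j)\neq 0.
$$
Let $C$ be the quotient of $A$ dual to the submodule generated by the $\chi_j$, and put $\Lambda(g)=\sum_j\chi_j(g(a_j))$. Then (a) is immediate, and (b) follows from $\delta(h_j)=\delta(a_j)+\sum_i\partial_{ij}\delta(g_i)$.
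\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma~\ref{structure} and Propositions~\ref{upper} and~\ref{necZ}, it remains to show that $\dd(H)\leqslant l$ if $l=\ee(H)<\infty$. Let $B$ be the direct sum of all quotients $C$ of $A$ with $l$-generated dual. The natural map $f:A\to B$ is injective, because every character of $A$ factors through some $C$. By Lemma~\ref{push}(a), $H$ is $l$-algebraically closed in $H_f$. So there is $\rho:H_f\to H^\omega$ that is the identity on $H$. By Lemma~\ref{ultra}(a), $\rho(B)$ is an abelian normal subgroup of $H$, and so lies in $A$. Thus $A$ is a direct summand of $B$. The Krull--Schmidt theorem gives $\dd(H)\leqslant l$.
\end{proof}

\section{Proof of Theorem D}

By Theorem~C we may assume (Z) throughout. We start with a lemma that does not need nilpotency of $K$.

\medskip

\noindent
{\bf Notation.} Let $S\subset F_n\ast H$ be a finite system that is solvable in an overgroup $G$ but not in $H$. Let $G_S$ be the quotient of $F_n\ast H$ by the normal closure of $S$. It contains $H$ and does not retract onto $H$. Let $F$ be the free group on $x_1,\dots,x_n$ and $y_h$ $(h\in H)$. Let $\pi:F\to G_S$ be the natural map, with $\pi(y_h)=h$, and let $R=\ker\pi$. Put
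$$
\Phi=\{\varphi\in\Hom(F,H)\mid\varphi(R)\leqslant K,\ \varphi(y_h)\in hK\text{ for all }h\in H\}.
$$
The condition $\varphi(R)\leqslant K$ can be replaced here by $\varphi(S')\subseteq K$, where $S'$ is obtained from $S$ by writing $y_h$ for each constant $h$.

\begin{lem}\label{reduce}
Let $w_1,\dots,w_l\in F$ and $h_j=\pi(w_j)\in H$. Suppose that no $\psi\in\Phi$ satisfies $\psi(w_j)=h_j$ for all $j$. Then $H$ is not $l$-verbally closed in $G$.
\end{lem}

\begin{proof}
Let $X$ consist of $1,\gamma_1,\gamma_2$ and all $h$ such that $y_h$ occurs in $S'$ or in some $w_j$. Corollary~\ref{absorb}, applied to $(h_1,1,\dots,1,(h)_{h\in X})$, gives a splitted equation
$$
T(w_1,S',(y_h)_{h\in X},z_1,z_2)=u.
$$
If $l\geqslant 2$, put $m=|H:D|$ and use~\eqref{gamma} to choose $c\in\{1,\gamma_1,\gamma_2\}$ with $\bar h_2\bar c^{\,m}\notin\langle\bar u\rangle$. Add the equations $w_2y_c^m=h_2c^m$ and $w_j=h_j$ for $j\geqslant 3$. This system is solvable in $G_S$, hence in $G$.

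Suppose that it has a solution in $H$. Conjugate it by the appropriate $u^\alpha$, and send $y_h$ to $h$ for $h\notin X$. We obtain $\psi\in\Phi$ with $\psi(w_1)=h_1$. For $l=1$ this is a contradiction. For $l\geqslant 2$, the second equation shows that $\bar u^\alpha$ commutes with $\bar h_2\bar c^{\,m}$. Since $\bar u$ is special, $\alpha=0$. Moreover $\psi(y_c)^m=c^m$, because these elements lie in $D$ and agree modulo $K$. So $\psi(w_j)=h_j$ for all $j$, again a contradiction.
\end{proof}

For the rest of this section $K$ is nilpotent, so that $K=A$ is abelian.

\subsection{Sufficiency}
Assume $({\rm T}_l)$, and let $S$ be as above. We construct words $w_j$ as in Lemma~\ref{reduce}.

A homomorphism $\varphi\in\Phi$ induces a map $G_S\to H/A$. Its kernel $G_\varphi$ satisfies $G_S=G_\varphi H$ and $G_\varphi\cap H=A$. Let $B$ be the abelianization of $G_\varphi$, and let $f:A\to B$ be the natural map of $H$-modules. It has no left inverse $g$, since otherwise $yh\mapsto g(y)h$ $(y\in G_\varphi,\ h\in H)$ would be a retraction onto $H$.

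\medskip

{\bf Claim 1.} {\it There is an indecomposable direct summand $A'$ of $A$ such that $f|_{A'}$ has no left inverse.}

In the proper left ideal $\{gf\mid g\in\Hom_H(B,A)\}$ of $\End_H(A)$, choose an idempotent $\eta$ with minimal kernel. Let $A'$ be an indecomposable summand of $\ker\eta\neq 0$. If $f|_{A'}$ had a left inverse, the ideal would contain a projection $\zeta$ onto $A'$. Then $\eta+\zeta-\zeta\eta$ would be an idempotent in the ideal with a smaller kernel. This proves the claim.

\medskip

Fix such an $A'$ for each $\varphi$. Take $L,p$ from Lemma~\ref{structure}(b), and put $N=\varphi^{-1}(L)$. The subgroup $N$ determines $L=\{h\mid y_h\in N\}$, and it determines $\varphi$ modulo $L$. Let $\Phi_N$ be the set of $\psi\in\Phi$ congruent to $\varphi$ modulo $L$.

If $A'$ is noncentral, take $h_j,\chi_j$ from $({\rm T}_l)$. If $A'$ is central, it is cyclic of prime power order. In that case let $h_1\in A'$ have prime order, let $h_j=1$ for $j>1$, and let the $\chi_j$ be faithful characters. In both cases~\eqref{T} holds. For $\psi\in\Phi_N$ put
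$$
t(\psi)=\sum_j\chi_j\bigl(p(\psi(y_{h_j})h_j^{-1})\bigr).
$$

{\bf Claim 2.} {\it There is $\ul r\in R^l$ such that $\langle p\psi,\ul r\rangle+t(\psi)\neq 0$ for all $\psi\in\Phi_N$.}

The expression depends only on $\psi$ modulo $\ker p$. By Remark~\ref{perturb}, it suffices to consider $\psi=\delta\varphi$ with $\delta\in Z^1(F,A')$. For these,
$$
p\psi|_R=p\varphi|_R+\delta|_R,\qquad t(\psi)=t(\varphi)+\sum_j\chi_j(\delta(y_{h_j})).
$$
If $\delta|_R=0$, then $\delta$ descends to a cocycle on $G_S$. Its restriction to $G_\varphi$ is an equivariant homomorphism, so its restriction to $A'$ factors through $f$. By Claim~1, the latter restriction is not bijective. By~\eqref{T}, we get $\sum_j\chi_j(\delta(y_{h_j}))=0$. Hence this sum defines a continuous character of the compact group $W=\{\delta|_R\mid\delta\in Z^1(F,A')\}$. By Lemma~\ref{duality}, there is $\ul r^0\in R^l$ such that $\langle p\psi,\ul r^0\rangle+t(\psi)$ does not depend on $\psi$. If this constant is nonzero, we are done. Suppose that it is zero.

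We show that then $p\psi|_R\neq 0$ for all $\psi=\delta\varphi$. If $p\psi|_R=0$, then $t(\psi)=0$, and $\psi$ induces a homomorphism $G_S\to H/\ker p$. It maps $G_\varphi$ equivariantly into $L/\ker p\cong A'$. On $H$ it has the form $h\mapsto\delta'(h)h$, where $\delta'(h)=p(\psi(y_h)h^{-1})$ is a cocycle. Thus $\delta'|_{A'}+\id$ factors through $f$ and is not bijective. By Fitting's lemma, $\delta'|_{A'}$ has an inverse $\sigma$. The cocycle $\sigma\delta'$ is the identity on $A'$, and $\delta'+\sigma\delta'$ is not bijective on $A'$. Applying~\eqref{T} to both and subtracting, we get $t(\psi)=\sum_j\chi_j(\delta'(h_j))\neq 0$, a contradiction.

So $p\varphi|_R\notin W$. By Lemma~\ref{duality}, there is $\ul r^1$ with $\langle p\psi,\ul r^1\rangle\neq 0$ for all $\psi$. The tuple $\ul r=\ul r^1\ul r^0$ proves the claim.

\medskip

For $\ul r$ as in Claim~2, no $\psi\in\Phi_N$ satisfies $\psi(r_jy_{h_j})=h_j$ for all $j$. If $A'$ is central for some $\varphi$, then $L=H$ and $\Phi_N=\Phi$. So Lemma~\ref{reduce} applies to the words $w_j=r_jy_{h_j}$.

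Otherwise the tuple $\ul h$ is the same for all $\varphi$. Only finitely many subgroups $N$ occur, since $\varphi$ modulo $L$ is determined by the images of $x_1,\dots,x_n$. For each of them, keep the data $A',p,\chi_j$ of one $\varphi$ that produces it, and let $\ul r_N$ be the tuple from Claim~2. The sets $\Phi_N$ cover $\Phi$. By Lemma~\ref{structure}(b), the group $F$ acts with kernel $N$ on each simple submodule of the corresponding $A'$. So Lemma~\ref{indep} applies, and $\ul r=\prod_N\varepsilon_N(\ul r_N)$ satisfies Claim~2 for all $N$ at once. Again Lemma~\ref{reduce} applies to $w_j=r_jy_{h_j}$. Hence $\vv(H)\leqslant l$.

\subsection{Necessity}
Suppose that $\vv(H)\leqslant l$ and that $({\rm T}_l)$ fails. Let $A'_1,\dots,A'_t$ be all the noncentral indecomposable direct summands of $A$. Let $f_i:A\to B_i$ be the product of all homomorphisms $g$ from $A$ to its quotient modules such that $g|_{A_i'}$ has no left inverse. (This imitates the left almost split maps of Auslander and Reiten~\cite{ARS}.) By Fitting's lemma, $f_i|_{A'_i}$ has no left inverse. Map $H$ diagonally to
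$$
G=H_{f_1}\times\dots\times H_{f_t}.
$$

Consider a system of splitted equations $w_j=h_j$ $(j\leqslant l)$ that is solvable in $G$. Choose $A'=A'_i$ for which no generators satisfy~\eqref{T} with these $h_j$. Suppose that the system is not solvable in $H$, and apply Lemma~\ref{push} to $f_i$. The character $\Lambda$ vanishes on every map whose restriction to $A'$ has no left inverse. Since $\Lambda(q)\neq 0$, the map $q|_{A'}$ is injective. So the characters $\chi_j'=\chi_jq|_{A'}$ generate $(A')^*$. For $\delta\in Z^1(H,A')$ we have
$$
\sum_j\chi_j'(\delta(h_j))=\Lambda(q\delta|_A).
$$
This is zero if $\delta|_{A'}$ is not bijective. If $\delta|_{A'}=\id$, then $q-q\delta|_A$ vanishes on $A'$, and the sum equals $\Lambda(q)\neq 0$. This contradicts the choice of $A'$.

So all such systems are solvable in $H$. Taking trivial words $w_j$, we see that $H$ embeds in $G$. It is $l$-verbally closed there, and hence there is $\rho:G\to H^\omega$ that is the identity on $H$. By Lemma~\ref{ultra}(a), $\rho(B_i)\leqslant A$ for all $i$. Let $\rho_i$ be the composition of $H\to H_{f_i}$ with $\rho$. By Lemma~\ref{ultra}(b), there is $j$ such that $\rho_i(H)\leqslant A$ for $i\neq j$. These abelian subgroups commute with all $\rho_{i'}(H)$, so they are central in $H$. Therefore
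$$
a=\rho f_j(a)+z(a)\qquad(a\in A_j'),
$$
where $z$ takes values in $Z(H)$. Projecting to $A'_j$, we write the identity of $A'_j$ as a sum of two endomorphisms. The first is not bijective, since $f_j|_{A'_j}$ has no left inverse. The second is not bijective, since $A_j'$ is noncentral. This contradicts Fitting's lemma, and Theorem~D is proved.\qed

\section{Proof of Corollary E and further remarks}

\begin{proof}[Proof of Corollary E]
We must deduce $({\rm T}_1)$ from (Z). Write $A=\bigoplus A_i$ with indecomposable $A_i$. By Lemma~\ref{structure}(b), all simple submodules of a noncentral $A_i$ are noncentral. In each noncentral $A_i$ choose a simple submodule $M_i$ and a nonzero $a_i\in M_i$. Put $h_1=\sum a_i$.

A noncentral indecomposable summand $A'$ is isomorphic to some $A_i$. By the assumption, $A'$ and $A_i$ have the same simple submodules. Every module homomorphism $A\to A'$ therefore preserves $M_i$ and kills $M_j$ for $j\neq i$. So $\delta(h_1)=\delta(a_i)$ for all $\delta\in Z^1(H,A')$. If $\delta|_{A'}$ is not bijective, then it is nilpotent and kills $M_i$.

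The simple submodules of $A'$ are pairwise non-isomorphic, so their sum is direct. Choose $\chi_1\in(A')^*$ that is nonzero on each of them, with $\chi_1(a_i)\neq 0$. Its kernel contains no nonzero submodule, so $\chi_1$ generates $(A')^*$. Thus~\eqref{T} holds.
\end{proof}

Our method also settles one non-nilpotent case. It is an analogue of the theorem of~\cite{KMO} on finite groups with nonabelian monolith.

\begin{prop}
If $K$ contains exactly one minimal normal subgroup $M$ of $H$, and $M$ is nonabelian, then $H$ is strongly verbally closed.
\end{prop}

\begin{proof}
Here $A=1$, so (Z) holds, and $D=C_H(M)$ meets $K$ trivially. We use the notation of Lemma~\ref{reduce}. Let $P=\pi^{-1}(H)$, and let $\theta:P\to H/D$ be induced by $\pi$.

For $\varphi\in\Phi$, the subgroup $P\cap\varphi^{-1}(D)$ is not contained in $\ker\theta$. Otherwise the two subgroups would be equal, by comparing indices. Then $\varphi(R)\leqslant D\cap K=1$, and $\varphi$ would induce a map $G_S\to H$ that is injective on $K$ and induces the identity on $H/K$. Its restriction to $H$ would be an automorphism, and $H$ would be a retract of $G_S$.

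The reductions modulo $D$ of the elements of $\Phi$ form a compact set. So there are finitely many elements of $P\setminus\ker\theta$ such that each $\varphi\in\Phi$ maps one of them into $D$. The $\theta$-images of their normal closures in $P$ contain $M$. As in Lemma~\ref{interp}, the intersection of these normal closures contains an element $w\notin\ker\theta$. Then $\pi(w)\notin D$, while $\varphi(w)\in D$ for all $\varphi\in\Phi$. Apply Lemma~\ref{reduce} with $l=1$.
\end{proof}

\begin{rmk}\label{ex1}
Every positive integer $r$ is the value of $\vv$ on a virtually free group. Let $H=(\Z/3)^r\rtimes F_2$, where both generators of $F_2$ act by inversion. Condition (Z) holds, and $\ee(H)=1$ by Theorem~C. We check that $\vv(H)=r$.

The summands $A'$ are the lines in $A=(\Z/3)^r$, and we may regard the $\chi_j$ as scalars. Write $h_j=a_jg_j$ with $a_j\in A$, $g_j\in F_2$. Each linear map $A\to A'$ extends to a cocycle vanishing on $F_2$. So~\eqref{T} forces $\sum\chi_ja_j$ to span $A'$. Hence $({\rm T}_l)$ implies that $a_1,\dots,a_l$ span $A$. Conversely, any basis $h_1,\dots,h_r$ of $A$ satisfies $({\rm T}_r)$.
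\end{rmk}

\begin{rmk}\label{ex2}
The conditions of Theorem~A do not imply strong verbal closedness. Thus Theorems~A(1) and~C of~\cite{Bog2} have different ranges of validity. Fix an epimorphism $\tau:F_2\to\{\pm1\}$ and $r>60$, and put
$$
H=\{(s_1,\dots,s_r,g)\in {\rm Sym}(5)^r\times F_2\mid{\rm sgn}(s_i)=\tau(g)\text{ for all }i\}.
$$
Then $K={\rm Alt}(5)^r$ and $A=1$. Let $H_i$ be the quotient obtained by forgetting $s_i$, and embed $H$ diagonally in $G=\prod H_i$. Each $h\in H$ has $s_i=s_j$ for some $i\neq j$. Restoring the $i$-th coordinate as a copy of the $j$-th gives a homomorphism $G\to H_i\to H$ that fixes $h$. So $H$ is verbally closed in $G$.

If $H$ were algebraically closed in $G$, we would obtain maps $\rho_i:H\to H_i\to H^\omega$ as in Lemma~\ref{ultra}(b). For some $j$, the group $K_0=\prod_{i\neq j}\rho_i(H)$ would lie in $K$. The $j$-th factor ${\rm Alt}(5)$ is killed by $\rho_j$, so it would lie in $K_0$ and commute with $\rho_j(H)$. Since $H\leqslant K_0\rho_j(H)$, the group $H$ would act on this factor by inner automorphisms, which is false.
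\end{rmk}

\begin{rmk}\label{finite}
For a finite group $Q$, the group $H=Q\times F_2$ is strongly verbally closed if and only if $Q$ is. For one direction, use overgroups of the form $G\times F_2$. For the other, let $Q$ be strongly verbally closed and let $H$ be verbally closed in $G$. Then both factors of $H$ are verbally closed, hence algebraically closed, in $G$. This gives homomorphisms $\rho_1:G\to Q$ and $\rho_2:G\to F_2^\omega$ that are the identity on $Q$ and on $F_2$ respectively. Since $\rho_1(F_2)\leqslant Z(Q)$ and $\rho_2(Q)=1$, the map $(\rho_1,\rho_2):G\to H^\omega$ restricts to an automorphism of $H$. So $H$ is algebraically closed in $G$.

An extension of Theorem~D to all $K$ would therefore include a classification of finite strongly verbally closed groups. To our knowledge, that problem is open.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ARS} M. Auslander, I. Reiten, S. Smal\o, {\it Representation theory of Artin algebras}, Cambridge Univ. Press, 1995.

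\bibitem{BBR} D. A. M. Barrington, R. Beigel, S. Rudich, {\it Representing Boolean functions as polynomials modulo composite numbers}, Comput. Complexity {\bf 4} (1994), 367--382.

\bibitem{Bog1} O. Bogopolski, {\it Equations in acylindrically hyperbolic groups and verbal closedness}, arXiv:1805.08071; Groups Geom. Dyn. {\bf 16} (2022), 613--682. Our numbering refers to the preprint as cited in~\cite{Bog2}; the journal version also contains the results of~\cite{Bog2}.

\bibitem{Bog2} O. Bogopolski, {\it On finite systems of equations in acylindrically hyperbolic groups}, arXiv:1903.10906.

\bibitem{DOG} F. Dahmani, V. Guirardel, D. Osin, {\it Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. {\bf 245} (2017), no. 1156.

\bibitem{Den} F. D. Denissov, {\it Finite normal subgroups of strongly verbally closed groups}, J. Group Theory {\bf 27} (2024), 1039--1057.

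\bibitem{DK} F. D. Denissov, A. A. Klyachko, {\it The centre of a finitely generated strongly verbally closed group is almost always pure}, Q. J. Math. {\bf 75} (2024), 1149--1156.

\bibitem{Hull} M. Hull, {\it Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. {\bf 10} (2016), 1077--1119.

\bibitem{KK} O. K. Karimova, A. A. Klyachko, {\it Finite symmetric groups are strongly verbally closed}, arXiv:2405.01179.

\bibitem{KM} A. A. Klyachko, A. M. Mazhuga, {\it Verbally closed virtually free subgroups}, Sb. Math. {\bf 209} (2018), 850--856.

\bibitem{KMO} A. A. Klyachko, V. Yu. Miroshnichenko, A. Yu. Olshanskii, {\it Finite and nilpotent strongly verbally closed groups}, J. Algebra Appl. {\bf 22} (2023), 2350188.

\bibitem{MaR} W. D. Maurer, J. L. Rhodes, {\it A property of finite simple non-abelian groups}, Proc. Amer. Math. Soc. {\bf 16} (1965), 552--554.

\bibitem{Maz} A. M. Mazhuga, {\it Strongly verbally closed groups}, J. Algebra {\bf 493} (2018), 171--184.

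\bibitem{MR} A. Myasnikov, V. Roman'kov, {\it Verbally closed subgroups of free groups}, J. Group Theory {\bf 17} (2014), 29--40.

\bibitem{Osin} D. Osin, {\it Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. {\bf 368} (2016), 851--888.

\bibitem{RT} V. A. Roman'kov, E. I. Timoshenko, {\it Verbally closed subgroups of free solvable groups}, Algebra and Logic {\bf 59} (2020), 253--265.

\bibitem{Sela} Z. Sela, {\it Diophantine geometry over groups VII: The elementary theory of a hyperbolic group}, Proc. London Math. Soc. {\bf 99} (2009), 217--273.

\bibitem{War} R. B. Warfield, Jr., {\it Purity and algebraic compactness for modules}, Pacific J. Math. {\bf 28} (1969), 699--719.

\bibitem{RW} R. Weidmann, C. Reinfeldt, {\it Makanin--Razborov diagrams for hyperbolic groups}, Ann. Math. Blaise Pascal {\bf 26} (2019), 119--208.

\end{thebibliography}

\end{document}
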